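\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\IL}{\mathsf{IL}}
\newcommand{\tp}{\operatorname{tp}}

\begin{document}

\title[A Lindstr\"om theorem without the Tarski union property]{A Lindstr\"om theorem for intuitionistic propositional logic without the Tarski union property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no proper extension of intuitionistic propositional logic satisfying the usual renaming and finite occurrence conditions is both countably compact and invariant under asimulations. For such logics, this removes the Tarski union property from the characterization of Badia and Olkhovikov and reduces their compactness hypothesis to countable theories. Two counterexamples show that neither improvement is possible without renaming.

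\bigskip

\emph{Math subject classification:} 03C95, 03B20, 03B55.
\end{abstract}

\maketitle

\section{Introduction}

Lindstr\"om \cite{lin} showed that any gain in expressive power over classical first-order logic costs either compactness or the L\"owenheim--Skolem property. For basic modal logic, van Benthem \cite{vanB}, improving on de Rijke \cite{rijke}, found an equally short list: among logics with the usual closure properties, compactness and invariance under bisimulations suffice. Results of the same form were obtained in \cite{bcv} for several other fragments of first-order logic, and in \cite{zp} for first-order modal logic. Kurz and Venema \cite{kv} showed by an example that the closure properties cannot simply be omitted.

Van Benthem's proof shows that a formula inspects only the nodes within a bounded distance of the point of evaluation. This gives no information when there is a global modality or when accessibility is transitive. Otto and Piro \cite{op} handled the global modality by adding a third hypothesis, the Tarski union property (TUP), which allows one to build saturated models from elementary chains. Enqvist \cite{enq} used the same hypothesis over Horn classes of frames. Badia and Olkhovikov \cite{bo} then proved that intuitionistic propositional logic is maximal among the abstract logics which are compact, have the TUP and are invariant under the asimulations of \cite{o}. Their theorem has since been carried over to bi-intuitionistic logic \cite{ob} and to first-order intuitionistic logic \cite{obz}, in both cases with the TUP. The hypothesis also remains in Otto's recent account \cite{otto} of the theorems of \cite{op,enq}. To our knowledge, it has not been determined whether the intuitionistic characterization needs it.

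In this paper we settle that question. Our main theorem says that \emph{countable compactness and invariance under asimulations already characterize intuitionistic propositional logic}. The competing logics need not be closed under any connective, and for fully compact logics the finite occurrence condition can be dropped too. In particular, adding any undefinable connective that respects asimulations destroys countable compactness.

We do assume that propositional letters can be renamed. This is part of the standard definition of an abstract logic \cite{ebb,bcv}, and for logics in that sense our theorem strengthens the one in \cite{bo}. Renaming is not, however, among the conditions listed in \cite{bo}, so we also determine what happens without it. In that wider setting the TUP cannot be deleted from the theorem of \cite{bo}, and compactness cannot be weakened to countable compactness even if the TUP is kept.

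The proof of the main theorem does not construct saturated models. As in Lindstr\"om's argument, we describe two models at once in two copies of a vocabulary. We then ask which definable upper parts of a model are irrelevant to a given abstract formula. If some part is relevant, filtration lets us shrink it, keeping it relevant, until its deep nodes are almost indistinguishable from each other. Compactness shows that such a part is irrelevant after all.

Section \ref{S:Prel} fixes notation and recalls standard facts. Section \ref{S:Tools} contains the three constructions on Kripke models that we need. The main theorem is stated in Section \ref{S:Abstract} and proved in Section \ref{S:Proof}. Section \ref{S:Renaming} gives the two counterexamples, and Section \ref{S:Concl} lists some questions.

\section{Preliminaries}\label{S:Prel}

A \emph{vocabulary} $\Theta$ is a set of propositional letters, and $IL(\Theta)$ is the set of formulas built from $\Theta$ with $\bot,\top,\wedge,\vee,\to$. The connectives $\neg$ and $\leftrightarrow$ are the usual abbreviations. A \emph{$\Theta$-model} $\M=\langle W,\leq,V\rangle$ is a non-empty preorder with an upward closed set $V(p)$ for each $p\in\Theta$. A second model is written $\N=\langle U,\leq,Y\rangle$. If $x\leq y$, we call $y$ a \emph{successor} of $x$, so every node is its own successor. Satisfaction at a pointed model $(\M,w)$ is given by Kripke's clauses, and a node \emph{refutes} the formulas that it does not satisfy. We omit the model when it is clear from the context. A formula $\sigma$ \emph{entails} $\tau$ if $\sigma\to\tau$ is valid.

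The \emph{type} of a node $w$ is $\tp(w)=\{\sigma\in IL(\Theta)\mid w\models\sigma\}$. For $\Sigma\subseteq IL(\Theta)$, a \emph{$\Sigma$-type} is a set of the form $\tp(w)\cap\Sigma$, where $w$ is a node of some model. Nodes $a,b$, possibly of different models, \emph{agree on} $\Sigma$ if $\tp(a)\cap\Sigma=\tp(b)\cap\Sigma$. We write $a\equiv b$ if $\tp(a)=\tp(b)$. For finite $\Phi$ and $s\subseteq\Phi$, put
\[
\chi_{s,\Phi}:=\bigwedge s\to\bigvee(\Phi\setminus s).
\]
A node refutes $\chi_{s,\Phi}$ iff it has a successor with $\Phi$-type $s$. Hence, for finite $\Phi$,
\begin{equation}\label{E:finite}
\text{if $a\equiv b$ and $a\leq a'$, then some $b'\geq b$ agrees with $a'$ on $\Phi$.}
\end{equation}

A \emph{theory} is a pair $(\Gamma,\Delta)$ of sets of formulas. It is satisfied at a node which satisfies every member of $\Gamma$ and refutes every member of $\Delta$. Its \emph{finite parts} are the pairs $(\Gamma_0,\Delta_0)$ with $\Gamma_0\subseteq\Gamma$ and $\Delta_0\subseteq\Delta$ finite. Intuitionistic logic is compact: a theory is satisfiable if all its finite parts are (see \cite{cz}). This gives the following fact.
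\begin{itemize}
\item[(C)] If $T$ is a type and $\bigwedge\Gamma_0\to\bigvee\Delta_0\notin T$ for every finite part $(\Gamma_0,\Delta_0)$ of $(\Gamma,\Delta)$, then some type includes $T\cup\Gamma$ and is disjoint from $\Delta$.
\end{itemize}
Compactness also shows that the union of a non-empty chain of types is a type.

\begin{definition}
Let $\M,\N$ be $\Theta$-models. A \emph{zigzag} between them is a relation $Z\subseteq W\times U$ such that, whenever $aZb$:
\begin{itemize}
\item (forth) for every $a'\geq a$ there is $b'\geq b$ with $a'Zb'$;
\item (back) for every $b'\geq b$ there is $a'\geq a$ with $a'Zb'$.
\end{itemize}
A \emph{bisimulation} is a zigzag whose pairs agree on $\Theta$. The pointed models $(\M,w)$ and $(\N,v)$ are \emph{bisimilar} if some bisimulation contains $(w,v)$.
\end{definition}

Bisimilar nodes have the same type. A zigzag, by contrast, takes no account of the valuations.

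\begin{definition}[\cite{o}]
Regard $W$ and $U$ as disjoint. An \emph{asimulation} from $(\M,w)$ to $(\N,v)$ is a relation $A\subseteq(W\times U)\cup(U\times W)$ with $wAv$ such that, whenever $aAb$, every letter true at $a$ is true at $b$, and for every $b'\geq b$ there is $a'\geq a$ with $a'Ab'$ and $b'Aa'$.
\end{definition}

A class $K$ of pointed models is \emph{persistent} if $(\M,w)\in K$ and $w\leq u$ imply $(\M,u)\in K$.

\begin{lemma}\label{L:asim}
A class of pointed $\Theta$-models is closed under asimulations iff it is persistent and closed under bisimilarity.
\end{lemma}

\begin{proof}
It suffices to show that there is an asimulation from $(\M,w)$ to $(\N,v)$ iff $v$ is bisimilar to some $u\geq w$. If $A$ is such an asimulation, then $A\cap A^{-1}\cap(W\times U)$ is a bisimulation. Since $wAv$ and $v\leq v$, it contains a pair $(u,v)$ with $u\geq w$. Conversely, if a bisimulation $B$ contains such a pair, then $B\cup B^{-1}\cup\{(w,v)\}$ is an asimulation.
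\end{proof}

We use the familiar truth lemma in the following form.

\begin{lemma}\label{L:label}
Let $\Sigma$ be closed under subformulas, with $\Theta\subseteq\Sigma\subseteq IL(\Theta)$. Suppose that each element $x$ of a non-empty preorder is labelled with a $\Sigma$-type $\ell(x)$, so that:
\begin{enumerate}
\item $x\leq y$ implies $\ell(x)\subseteq\ell(y)$;
\item whenever $\sigma\to\tau\in\Sigma\setminus\ell(x)$, there is a \emph{witness} $y\geq x$ with $\sigma\in\ell(y)$ and $\tau\notin\ell(y)$.
\end{enumerate}
Put $V(p)=\{x\mid p\in\ell(x)\}$. Then $\tp(x)\cap\Sigma=\ell(x)$ for every $x$.
\end{lemma}

\begin{proof}
We use induction on the formulas in $\Sigma$. All cases but implication are immediate, because labels are $\Sigma$-types. If $\sigma\to\tau\in\ell(x)$ and $y\geq x$, then $\sigma\to\tau\in\ell(y)$, so $\sigma\in\ell(y)$ implies $\tau\in\ell(y)$. The other direction is condition (2).
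\end{proof}

The lemma applies to the set of all $\Sigma$-types, ordered by inclusion and labelled by themselves. For finite $\Sigma$ this yields the finite model property. For $\Sigma=IL(\Theta)$ it yields the \emph{canonical model}, in which every node is its own type. If $\Theta$ is countable, closing a single node of that model under a choice of witnesses shows that every type is the type of the root of a countable model.

\section{Zigzag products, finite depth and partial filtrations}\label{S:Tools}

Given $\Theta$, let $\Theta'=\{p'\mid p\in\Theta\}$ be a disjoint copy of it, and let $\sigma'$ be the copy of $\sigma\in IL(\Theta)$. A $(\Theta\cup\Theta')$-model $\PP$ determines two $\Theta$-models on the same preorder. One is its $\Theta$-reduct $\PP^{l}$. The other, $\PP^{r}$, interprets $p$ as $\PP$ interprets $p'$.

Let $Z$ be a non-empty zigzag between $\Theta$-models $\M$ and $\N$. The $(\Theta\cup\Theta')$-model $\M\otimes_Z\N$ has universe $Z$, ordered coordinatewise. The letter $p$ holds at $(a,b)$ iff $a\in V(p)$, and $p'$ holds at $(a,b)$ iff $b\in Y(p)$. Such products are well known from semantic proofs of interpolation (cf.\ \cite{marx}).

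\begin{lemma}\label{L:product}
Let $\PP=\M\otimes_Z\N$ and $z=(a,b)\in Z$. Then $(\PP^l,z)$ is bisimilar to $(\M,a)$, and $(\PP^r,z)$ is bisimilar to $(\N,b)$.
\end{lemma}

\begin{proof}
The two projections are monotone and preserve the respective valuations. By (forth) and (back) for $Z$, their graphs are bisimulations.
\end{proof}

In the rest of this section $\Theta$ is finite. The next lemma collects known facts about the upper layers of the canonical model (cf.\ \cite{bel} and \cite[Chapter 8]{cz}). We include a proof of the form we need.

\begin{lemma}\label{L:depth}
There are formulas $\delta_0=\bot,\delta_1,\delta_2,\ldots$ in $IL(\Theta)$ such that, for every $k$:
\begin{enumerate}
\item $\delta_k$ entails $\delta_{k+1}$;
\item every node refuting $\delta_k$ has a successor which refutes $\delta_k$ and satisfies $\delta_{k+1}$;
\item every node with at most $k$ successors satisfies $\delta_k$;
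\item only finitely many types contain $\delta_k$, and for each such type $T$ there is a formula $\chi_T$ refuted at exactly those nodes which have a successor of type $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second half of (4) follows from the first. Indeed, choose a finite $\Phi$ which contains $\delta_k$ and separates the types containing $\delta_k$, and put $\chi_T=\chi_{T\cap\Phi,\Phi}$.

For $k=0$, (3) and (4) are vacuous. Given $\delta_k$ satisfying (3) and (4), put
\[
\Phi_k=\Theta\cup\{\chi_T\mid\delta_k\in T\},\qquad
\delta_{k+1}=\bigwedge_{\sigma\in\Phi_k}\bigl(\sigma\vee(\sigma\to\delta_k)\bigr).
\]
Thus $x\models\delta_{k+1}$ iff every successor of $x$ which refutes $\delta_k$ agrees with $x$ on $\Phi_k$. This gives (1). For (2), choose, among the successors refuting $\delta_k$, one with maximal $\Phi_k$-type.

Suppose that $x$ has at most $k+1$ successors and that $y\geq x$ refutes $\delta_k$. Then $y$ has at least $k+1$ successors, so $y\leq x$ and $y\equiv x$. This proves (3) for $k+1$.

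For (4), take any two models and let $B$ consist of the pairs $(a,b)$ of the following two kinds:
\begin{itemize}
\item $a\equiv b$, and both nodes satisfy $\delta_k$;
\item $a$ and $b$ agree on $\Phi_k$, and both satisfy $\delta_{k+1}$ and refute $\delta_k$.
\end{itemize}
All these pairs agree on $\Phi_k\supseteq\Theta$. Let $aBb$ and $a\leq a'$. If $a'\models\delta_k$, then $a$ refutes $\chi_{\tp(a')}$, hence so does $b$, and $b$ has a successor $b'\equiv a'$. Otherwise $(a,b)$ is of the second kind, and so is $(a',b)$. The back condition is symmetric, so $B$ is a bisimulation. Hence a type containing $\delta_{k+1}$ but not $\delta_k$ is determined by its intersection with the finite set $\Phi_k$.
\end{proof}

A node, or its type, is \emph{shallow} if it satisfies some $\delta_k$, and \emph{deep} otherwise.

We now relax bisimilarity by ignoring the internal structure of the part of a model where a given formula holds.

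\begin{definition}
Let $\alpha\in IL(\Theta)$. An \emph{$\alpha$-bisimulation} between $\M$ and $\N$ is a relation $Z\subseteq W\times U$ such that $aZb$ implies $a\equiv b$, (forth) holds for those $a'$ which refute $\alpha$, and (back) holds for those $b'$ which refute $\alpha$. We write $(\M,w)\sim_\alpha(\N,v)$ if some $\alpha$-bisimulation contains $(w,v)$.
\end{definition}

Thus $\sim_\bot$ is bisimilarity, while $\sim_\top$ is $\equiv$.

Our last construction applies filtration to an upper part of a model and keeps the remaining nodes. Suppose that $\gamma$ entails $\alpha$. Let $\Sigma\subseteq IL(\Theta)$ be a finite set, closed under subformulas, which includes $\Theta\cup\{\alpha,\neg\gamma\}$. Let $F$ be the set of \emph{all} $\Sigma$-types containing $\gamma$. For a model $\M$, put $W_\gamma=\{x\in W\mid x\models\gamma\}$.

The universe of the \emph{partial filtration} $\M^*$ is the disjoint union of $W\setminus W_\gamma$ and $F$. Label $x\in W\setminus W_\gamma$ with its $\Sigma$-type $\ell(x)$ in $\M$, and put $\ell(s)=s$ for $s\in F$. We let $y\leq z$ in $\M^*$ iff either $y,z\in W\setminus W_\gamma$ and $y\leq z$ in $\M$, or $z\in F$ and $\ell(y)\subseteq z$. This is a preorder, and the valuation is read off the labels. For $x\in W$, put $x^*=x$ if $x\notin W_\gamma$, and $x^*=\tp(x)\cap\Sigma\in F$ otherwise. The map $x\mapsto x^*$ is monotone.

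\begin{lemma}\label{L:filtration}
In this situation, let $k=|F|$ and $\beta=\alpha\wedge(\gamma\to\delta_k)$. Then:
\begin{enumerate}
\item $(\M,w)$ and $(\M^*,w^*)$ agree on $\Sigma$;
\item there is a zigzag between $\M$ and $\M^*$, containing every pair $(w,w^*)$, in each of whose pairs the two nodes either agree on $\Sigma$ or both satisfy $\gamma$;
\item if $(\M,w)\sim_\alpha(\N,v)$, then $(\M^*,w^*)\sim_\beta(\N^*,v^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We check that Lemma \ref{L:label} applies to $\M^*$. The labelling is monotone. If $x\in W\setminus W_\gamma$ and $y$ is a witness for $x$ in $\M$, then $y^*$ is one in $\M^*$. If $s\in F$, take a node with $\Sigma$-type $s$ in some model, and a witness for it there. The $\Sigma$-type of that witness includes $s$, so it belongs to $F$. Hence every node $z$ of $\M^*$ has $\Sigma$-type $\ell(z)$, which gives (1).

(2) Take $Z=\{(x,x)\mid x\in W\setminus W_\gamma\}\cup(W_\gamma\times F)$. Since $W_\gamma$ and $F$ are upward closed, (forth) and (back) hold at the pairs in $W_\gamma\times F$. At a pair $(x,x)$, a successor $y$ in $\M$ is matched by $y^*$, and a successor in $\M^*$ outside $F$ is matched by itself. Finally, suppose that $x\leq s\in F$. Then $\neg\gamma\notin s$, so $\neg\gamma\notin\ell(x)$. Thus $x$ has a successor $y\in W_\gamma$ in $\M$, and $yZs$.

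(3) We first show that $a\equiv b$ implies $a^*\equiv b^*$. The set $F$ is upward closed in $\M^*$, so the type of $s\in F$ in $\M^*$ does not depend on $\M$. This settles the case in which $a$ and $b$ satisfy $\gamma$, for then $a^*=b^*\in F$. For the other case, define a translation $\sigma\mapsto\sigma^\dagger$, independent of $\M$. It fixes the letters, $\bot$ and $\top$, commutes with $\wedge$ and $\vee$, and satisfies
\[
(\sigma\to\tau)^\dagger=\bigl(\sigma^\dagger\to(\tau^\dagger\vee\gamma)\bigr)\wedge
\bigwedge\Bigl\{\bigvee(\Sigma\setminus s)\Bigm| s\in F,\ s\models\sigma,\ s\not\models\tau\Bigr\}.
\]
By induction on $\sigma$, for all $x\in W\setminus W_\gamma$ we have $\M^*,x\models\sigma$ iff $\M,x\models\sigma^\dagger$. In the step for implication, the first conjunct says that no successor of $x$ in $W\setminus W_\gamma$ is a counterexample to $\sigma\to\tau$ in $\M^*$. The second says the same of the successors in $F$, because $\M,x\models\bigvee(\Sigma\setminus s)$ iff $\ell(x)\not\subseteq s$. So the type of $x$ in $\M$ determines its type in $\M^*$.

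Now let $Z$ be an $\alpha$-bisimulation containing $(w,v)$, and put $Z^*=\{(a^*,b^*)\mid aZb\}$. We have just seen that its pairs have equal types. Suppose that $aZb$ and that $z\geq a^*$ refutes $\alpha$ in $\M^*$. Every member of $F$ contains $\alpha$. Hence $z\notin F$, $a^*=a$, and in $\M$ the node $z$ is a successor of $a$ refuting $\alpha$. There is then $y\geq b$ with $zZy$, and we get $y^*\geq b^*$ and $zZ^*y^*$. By symmetry, $Z^*$ is an $\alpha$-bisimulation.

The nodes of $\M^*$ or $\N^*$ that satisfy $\gamma$ are those of $F$, and each has at most $k$ successors. By Lemma \ref{L:depth}(3), $\gamma\to\delta_k$ holds throughout both models. So $\alpha$ and $\beta$ hold at the same nodes of these models, and $Z^*$ is a $\beta$-bisimulation.
\end{proof}

\section{Abstract intuitionistic logics}\label{S:Abstract}

To keep track of hypotheses, we start from a minimal definition. An \emph{abstract intuitionistic logic} $\LL=(L,\models_\LL)$ assigns to each vocabulary $\Theta$ a set $L(\Theta)$ of formulas, together with a satisfaction relation between pointed $\Theta$-models and these formulas. We require only the following.
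\begin{itemize}
\item (Expansion). If $\Theta\subseteq\Omega$, then $L(\Theta)\subseteq L(\Omega)$, and a formula of $L(\Theta)$ holds at a pointed $\Omega$-model iff it holds at its $\Theta$-reduct.
\end{itemize}
The other customary conditions will be named when they are assumed.
\begin{itemize}
\item (Renaming). For every bijection $p\mapsto p'$ from $\Theta$ onto a vocabulary $\Theta'$ and every $\phi\in L(\Theta)$, there is $\phi'\in L(\Theta')$ such that $\M,w\models_\LL\phi$ iff $\M',w\models_\LL\phi'$ for all pointed $\Theta$-models $(\M,w)$. Here $\M'$ has the preorder of $\M$, and $V'(p')=V(p)$.
\item (Occurrence). For every $\phi\in L(\Theta)$ there is a finite $\Theta_0\subseteq\Theta$ such that the truth of $\phi$ at a pointed $\Theta$-model depends only on its $\Theta_0$-reduct.
\item (Closure). Each $L(\Theta)$ is closed under $\wedge,\vee,\to$, with their Kripke semantics.
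\end{itemize}
The logics considered in \cite{bo} satisfy Expansion, Occurrence and Closure. They are also invariant under isomorphisms, which for us will follow from invariance under asimulations.

We write $\LL\trianglelefteq\LL'$ if, for all $\Theta$, every formula of $L(\Theta)$ has the same pointed models as some formula of $L'(\Theta)$. We write $\LL\equiv\LL'$ if this holds in both directions. When $\IL\trianglelefteq\LL$, where $\IL$ is intuitionistic propositional logic, we identify intuitionistic formulas with their equivalents in $\LL$.

\begin{definition}
Let $\LL$ be an abstract intuitionistic logic.
\begin{itemize}
\item $\LL$ is \textbf{invariant under asimulations} if the class of pointed models of each of its formulas is closed under asimulations.
\item $\LL$ is \textbf{compact} if every $L(\Theta)$-theory $(\Gamma,\Delta)$ whose finite parts are satisfiable is itself satisfiable. It is \textbf{countably compact} if this holds whenever $\Gamma\cup\Delta$ is countable.
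\item Write $\M\preccurlyeq_\LL\N$ if $\M$ is an induced submodel of $\N$ and each node of $\M$ satisfies the same $\LL$-formulas in both. Then $\LL$ has the \textbf{TUP} if $\M_n\preccurlyeq_\LL\bigcup_{i\in\omega}\M_i$ for all $n$, whenever $\M_0\preccurlyeq_\LL\M_1\preccurlyeq_\LL\cdots$.
\end{itemize}
\end{definition}

Our compactness is called intuitionistic compactness in \cite{bo}. The logic $\IL$ has all these properties \cite[Lemma 6]{bo}. Theorem 1 of \cite{bo} states that $\LL\equiv\IL$ whenever $\LL$ is a logic in the sense of that paper which extends $\IL$, is invariant under asimulations, is compact and has the TUP. Our main result is as follows.

\begin{theorem}\label{T:main}
Let $\LL$ be an abstract intuitionistic logic such that $\IL\trianglelefteq\LL$ and $\LL$ is invariant under asimulations. The following are equivalent:
\begin{enumerate}[(i)]
\item $\LL\equiv\IL$;
\item $\LL$ is compact and satisfies Renaming;
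\item $\LL$ is countably compact and satisfies Renaming and Occurrence.
\end{enumerate}
\end{theorem}

We derive it from a statement about a single class of models. This statement uses compactness only for theories that consist of intuitionistic formulas and two copies of one further formula.

\begin{definition}
Let $\Theta$ be finite and let $K$ be a class of pointed $\Theta$-models. A pointed $(\Theta\cup\Theta')$-model $(\PP,u)$ \emph{splits} $K$ if $(\PP^l,u)\in K$ and $(\PP^r,u)\notin K$. The class $K$ is \emph{doubly compact} if an $IL(\Theta\cup\Theta')$-theory is satisfied in a pointed model splitting $K$ whenever each of its finite parts is.
\end{definition}

\begin{theorem}\label{T:class}
Let $\Theta$ be finite, and let $K$ be a doubly compact class of pointed $\Theta$-models closed under bisimilarity. Then there is a finite $\Phi\subseteq IL(\Theta)$ such that membership of $(\M,w)$ in $K$ depends only on $\tp(w)\cap\Phi$. If $K$ is closed under asimulations, it is the class of pointed models of a formula of $IL(\Theta)$.
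\end{theorem}

Any class $K$ of pointed $\{p_1,\ldots,p_n\}$-models closed under asimulations defines a connective $\#_K$. The formula $\#_K(\phi_1,\ldots,\phi_n)$ holds at $(\M,w)$ iff interpreting each $p_i$ as the truth set of $\phi_i$ turns $(\M,w)$ into a member of $K$.

\begin{corollary}
If the extension of $\IL$ by $\#_K$ is countably compact, then $\#_K$ is definable in $\IL$.
\end{corollary}

\begin{proof}
A pointed model splits $K$ iff it satisfies $\#_K(p_1,\ldots,p_n)$ and refutes $\#_K(p_1',\ldots,p_n')$. So $K$ is doubly compact, and Theorem \ref{T:class} applies.
\end{proof}

\section{The proof of Theorems \ref{T:main} and \ref{T:class}}\label{S:Proof}

Until the end of the proof of Theorem \ref{T:class}, fix a finite $\Theta$, an enumeration $\theta_0,\theta_1,\ldots$ of $IL(\Theta)$, and a doubly compact class $K$ closed under bisimilarity. We say that $K$ \emph{respects} a relation between pointed models if related models are either both in $K$ or both outside it.

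Let $\bar\eta=(\eta_i)_{i\in\omega}$ be a sequence of formulas of $IL(\Theta)$, and let $n\leq\omega$. We write $(\M,w)\approx^{\bar\eta}_n(\N,v)$ if there is a zigzag $Z$ with $wZv$ such that, for every $i<n$:
\begin{enumerate}[(a)]
\item $w$ and $v$ agree on $\theta_i$;
\item if $aZb$, then $a$ and $b$ either agree on $\theta_i$ or both satisfy $\eta_i$.
\end{enumerate}
These relations are symmetric, and they become finer as $n$ grows. Double compactness enters only through the following lemma.

\begin{lemma}\label{L:uniform}
If $K$ respects $\approx^{\bar\eta}_\omega$, then it respects $\approx^{\bar\eta}_n$ for some finite $n$.
\end{lemma}

\begin{proof}
Suppose that $K$ respects $\approx^{\bar\eta}_n$ for no finite $n$. For each $n$, choose $(\M_n,w_n)\in K$ and $(\N_n,v_n)\notin K$ which are related by $\approx^{\bar\eta}_n$ through a zigzag $Z_n$. After passing to a diagonal subsequence and renumbering, we may assume that the truth value of each $\theta_i$ at $w_n$ is eventually constant. Let $T$ be the set of formulas which are eventually true, and put
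\begin{align*}
\Gamma={}&\{\theta_i,\theta_i'\mid\theta_i\in T\}\\
&\cup\{\theta_i\to(\theta_i'\vee(\eta_i\wedge\eta_i')),\ \theta_i'\to(\theta_i\vee(\eta_i\wedge\eta_i'))\mid i\in\omega\},\\
\Delta={}&\{\theta_i,\theta_i'\mid\theta_i\notin T\}.
\end{align*}
By Lemma \ref{L:product}, the model $\M_n\otimes_{Z_n}\N_n$, pointed at $(w_n,v_n)$, splits $K$. By the same lemma and by (a) and (b), it satisfies any given finite part of $(\Gamma,\Delta)$ once $n$ is large enough. Hence some $(\PP,u)$ splits $K$ and satisfies $(\Gamma,\Delta)$. The zigzag $\{(x,x)\mid x\geq u\}$ shows that $(\PP^l,u)\approx^{\bar\eta}_\omega(\PP^r,u)$. So $K$ does not respect $\approx^{\bar\eta}_\omega$.
\end{proof}

Call $\alpha\in IL(\Theta)$ \emph{negligible} if $K$ respects $\sim_\alpha$. We know that $\bot$ is negligible, and our aim is to show that $\top$ is. We apply Lemma \ref{L:uniform} to sequences of two kinds.

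\begin{lemma}\label{L:two}
In each of the following cases, $K$ respects $\approx^{\bar\eta}_n$ for some finite $n$:
\begin{enumerate}
\item $\eta_i=\gamma$ for all $i$, where $\gamma$ is negligible;
\item $\eta_i=\delta_{k_i}$ for all $i$, where $k_0,k_1,\ldots$ are arbitrary natural numbers.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{L:uniform}, it suffices to show that $K$ respects $\approx^{\bar\eta}_\omega$. Let $(\M,w)\approx^{\bar\eta}_\omega(\N,v)$ through $Z$, and put $Z_0=\{(a,b)\in Z\mid a\equiv b\}$. By (a), $wZ_0v$.

In case (1), condition (b) shows that every pair of $Z$ with a member refuting $\gamma$ lies in $Z_0$. So $Z_0$ is a $\gamma$-bisimulation, and we are done because $\gamma$ is negligible.

In case (2), condition (b) shows that every pair of $Z$ with a deep member lies in $Z_0$. We claim that
\[
B=Z_0\cup\{(a,b)\in W\times U\mid a\equiv b\text{ and $a$ is shallow}\}
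\]
is a bisimulation. Let $aBb$ and $a\leq a'$. If $a'$ is shallow, then $a\equiv b$ and Lemma \ref{L:depth}(4) give $b'\geq b$ with $b'\equiv a'$. If $a'$ is deep, then so is $a$, and hence $aZb$. There is then $b'\geq b$ with $a'Zb'$, and this pair lies in $Z_0$. The back condition is symmetric. Thus $w$ and $v$ are bisimilar.
\end{proof}

The next proposition shrinks a non-negligible formula until a prescribed formula has constant truth value on its nodes of large depth.

\begin{proposition}\label{P:shrink}
Suppose that $\alpha$ is not negligible, and let $\theta\in IL(\Theta)$. Then there are $k\in\omega$ and a non-negligible $\beta$ entailing $\alpha$ such that any two nodes which satisfy $\beta$ and refute $\delta_k$ agree on $\theta$.
\end{proposition}

\begin{proof}
Put $\gamma=\alpha\wedge\theta$. If $\gamma$ is not negligible, take $\beta=\gamma$ and $k=0$.

Suppose that $\gamma$ is negligible. Let $\bar\eta$ be constantly $\gamma$, and take $n$ from Lemma \ref{L:two}(1). Choose a finite $\Sigma$, closed under subformulas, which includes $\Theta\cup\{\alpha,\neg\gamma\}\cup\{\theta_i\mid i<n\}$. Let $k$ and $\beta=\alpha\wedge(\gamma\to\delta_k)$ be as in Lemma \ref{L:filtration}. Every node which satisfies $\beta$ and refutes $\delta_k$ refutes $\theta$. It remains to show that $\beta$ is not negligible.

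Since $\alpha$ is not negligible, there are $(\M,w)\in K$ and $(\N,v)\notin K$ with $(\M,w)\sim_\alpha(\N,v)$. Parts (1) and (2) of Lemma \ref{L:filtration} give
\[
(\M,w)\approx^{\bar\eta}_n(\M^*,w^*)\quad\text{and}\quad(\N,v)\approx^{\bar\eta}_n(\N^*,v^*).
\]
Hence $(\M^*,w^*)\in K$ and $(\N^*,v^*)\notin K$. By part (3), $(\M^*,w^*)\sim_\beta(\N^*,v^*)$. So $K$ does not respect $\sim_\beta$.
\end{proof}

\begin{proposition}\label{P:top}
The formula $\top$ is negligible.
\end{proposition}

\begin{proof}
Suppose not. Starting from $\alpha_0=\top$, use Proposition \ref{P:shrink} to choose non-negligible formulas $\alpha_i$ and numbers $k_i$ such that $\alpha_{i+1}$ entails $\alpha_i$ and
\begin{equation}\label{E:agree}
\text{any two nodes satisfying $\alpha_{i+1}$ and refuting $\delta_{k_i}$ agree on $\theta_i$.}
\end{equation}
Put $\eta_i=\delta_{k_i}$. By Lemma \ref{L:two}(2), $K$ respects $\approx^{\bar\eta}_n$ for some finite $n$. We show that $\sim_{\alpha_n}$ is included in $\approx^{\bar\eta}_n$. This makes $\alpha_n$ negligible, which is a contradiction.

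Choose $m$ with $k_i\leq m$ for all $i<n$. For a node $x$, let $\rho(x)\in\{1,\ldots,m+1\}$ be the number of $j\leq m$ such that $x$ refutes $\delta_j$. By Lemma \ref{L:depth}(1), for $j\leq m$ we have $x\models\delta_j$ iff $\rho(x)\leq j$. Moreover,
\begin{equation}\label{E:rank}
\{\rho(y)\mid y\geq x\}=\{1,\ldots,\rho(x)\}.
\end{equation}
The inclusion from left to right holds because truth persists to successors. For the other, if $1\leq j<\rho(x)$, then $x$ refutes $\delta_{j-1}$, and Lemma \ref{L:depth}(2) gives $y\geq x$ with $\rho(y)=j$.

Let $Z$ be an $\alpha_n$-bisimulation between $\M$ and $\N$ with $wZv$, and put
\[
E=\{(a,b)\in W\times U\mid a\models\alpha_n,\ b\models\alpha_n,\ \rho(a)=\rho(b)\}.
\]
We claim that $Z\cup E$ is a zigzag. By symmetry, it is enough to check (forth). Let $(a,b)\in Z\cup E$ and $a\leq a'$. There are three cases.
\begin{itemize}
\item If $aZb$ and $a'\not\models\alpha_n$, then $Z$ itself supplies $b'\geq b$ with $a'Zb'$.
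\item If $aZb$ and $a'\models\alpha_n$, then $a\equiv b$. By \eqref{E:finite}, some $b'\geq b$ agrees with $a'$ on $\{\alpha_n,\delta_0,\ldots,\delta_m\}$, and so $a'Eb'$.
\item If $aEb$, then \eqref{E:rank} gives $b'\geq b$ with $\rho(b')=\rho(a')$. Both $a'$ and $b'$ satisfy $\alpha_n$, so $a'Eb'$.
\end{itemize}

Now fix $i<n$. The pairs in $Z$, including $(w,v)$, agree on $\theta_i$. If $aEb$, then $a$ and $b$ satisfy $\alpha_{i+1}$ and agree on $\delta_{k_i}$. So either both satisfy $\eta_i$ or, by \eqref{E:agree}, they agree on $\theta_i$. Thus $(\M,w)\approx^{\bar\eta}_n(\N,v)$ through $Z\cup E$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}]
By Proposition \ref{P:top}, Lemma \ref{L:two}(1) applies with $\gamma=\top$. Take the resulting $n$, and put $\Phi=\{\theta_i\mid i<n\}$. If $(\M,w)$ and $(\N,v)$ agree on $\Phi$, they are related by $\approx^{\bar\eta}_n$ through the zigzag $W\times U$, since condition (b) is trivial. This proves the first assertion.

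Suppose that $K$ is also persistent. Let $D$ be the finite set of $\Phi$-types of pointed models outside $K$. Then $(\M,w)\in K$ iff $(\M,u)\in K$ for all $u\geq w$, that is, iff no successor of $w$ has its $\Phi$-type in $D$. So $K$ is defined by $\bigwedge_{s\in D}\chi_{s,\Phi}$. In view of Lemma \ref{L:asim}, this proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Compactness and Renaming hold for $\IL$ and are preserved by $\equiv$, so (i) implies (ii). For the other implications, let $\Theta$ be any vocabulary and let $\phi\in L(\Theta)$. Let $\phi'$ be a renaming of $\phi$ to a disjoint copy $\Theta'$. For every pointed $(\Theta\cup\Theta')$-model $(\PP,u)$ we have
\begin{equation}\label{E:sides}
\PP,u\models_\LL\phi\Leftrightarrow\PP^l,u\models_\LL\phi,\qquad
\PP,u\models_\LL\phi'\Leftrightarrow\PP^r,u\models_\LL\phi.
\end{equation}

That (ii) implies (iii) is a standard argument (cf.\ \cite{bcv}). If $u$ satisfies $p\leftrightarrow p'$ for all $p\in\Theta$, then $(\PP^l,u)$ and $(\PP^r,u)$ are bisimilar. So the theory $(\{\phi\}\cup\{p\leftrightarrow p'\mid p\in\Theta\},\{\phi'\})$ is unsatisfiable. By compactness, it stays unsatisfiable when $p$ is restricted to a suitable finite $\Theta_0\subseteq\Theta$. Two $\Theta$-models with the same $\Theta_0$-reduct are, in either order, the models $\PP^l$ and $\PP^r$ for some $\PP$ in which $p\leftrightarrow p'$ holds everywhere for $p\in\Theta_0$. By \eqref{E:sides}, they satisfy $\phi$ at the same nodes. This is Occurrence.

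Finally, assume (iii), and take $\Theta_0$ for $\phi$ from Occurrence. Let $K$ be the class of $\Theta_0$-reducts of pointed models of $\phi$. A pointed $\Theta$-model then satisfies $\phi$ iff its reduct is in $K$. An asimulation between $\Theta_0$-models remains one when the other letters are made false everywhere, so $K$ is closed under asimulations. By \eqref{E:sides}, an $IL(\Theta_0\cup\Theta_0')$-theory $(\Gamma,\Delta)$ is satisfied in a model splitting $K$ iff the countable theory $(\Gamma\cup\{\phi\},\Delta\cup\{\phi'\})$ is satisfiable. Hence $K$ is doubly compact. By Theorem \ref{T:class}, $\phi$ is equivalent to a formula of $IL(\Theta_0)$, which proves (i).
\end{proof}

\section{Logics without Renaming}\label{S:Renaming}

Theorem \ref{T:main} dispenses with the TUP and with compactness for uncountable theories. We now show that each of these two improvements requires Renaming.

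\begin{theorem}\label{T:sharp}
There are proper extensions $\LL_1$ and $\LL_2$ of $\IL$ which satisfy Occurrence and Closure, are invariant under asimulations, and are such that:
\begin{enumerate}
\item $\LL_1$ is compact;
\item $\LL_2$ is countably compact and has the TUP.
\end{enumerate}
\end{theorem}

Throughout this section $\Theta=\{p,r\}$, and the formulas $\delta_k$ are those for $\Theta$. Properties of nodes defined for $\Theta$-models, such as being deep, apply in larger vocabularies through reducts.

Let $K$ be a class of pointed $\Theta$-models closed under asimulations. We obtain the logic $\IL[K]$ by adding to $\IL$ one new atomic formula $\kappa$ and closing under the connectives. The formula $\kappa$ is available in every vocabulary $\Omega\supseteq\Theta$, and it holds at the pointed models whose $\Theta$-reduct is in $K$. This logic satisfies Occurrence and Closure, and is an abstract intuitionistic logic in the sense of \cite{bo}. By Lemma \ref{L:asim} and induction on formulas, it is invariant under asimulations.

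Given $\Omega\supseteq\Theta$, take a letter $q\notin\Omega$. Call an $(\Omega\cup\{q\})$-model \emph{correct} if $q$ and $\kappa$ hold at the same nodes. Every $\Omega$-model has a unique correct expansion, and in a correct model replacing $\kappa$ by $q$ does not change the truth set of any formula.

\begin{lemma}\label{L:correct}
Suppose that $Ax\subseteq IL(\Omega\cup\{q\})$ holds throughout every correct model, and that every type over $\Omega\cup\{q\}$ including $Ax$ is realized in a correct model. Then $\IL[K]$ is compact for theories in the vocabulary $\Omega$.
\end{lemma}

\begin{proof}
Given a theory whose finite parts are satisfiable, replace $\kappa$ by $q$ and add $Ax$ to its first component. The finite parts of the resulting intuitionistic theory are satisfied in correct expansions. By the compactness of $\IL$, the whole of it is satisfied at some node. The type of that node includes $Ax$, so it is realized in a correct model. There the original theory is satisfied.
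\end{proof}

Both examples use the following finite models. There are infinitely many pairwise inequivalent formulas in the letter $p$ \cite{nish}, so infinitely many types over $\Theta$ contain $r$. By Lemma \ref{L:depth}(4), no formula $r\to\delta_k$ is valid. The finite model property and Lemma \ref{L:depth}(2) therefore give a finite rooted model $\mathcal A_k$ in which $r$ holds everywhere, and whose root refutes $\delta_k$ and satisfies $\delta_{k+1}$.

\begin{proof}[Proof of Theorem \ref{T:sharp}(1)]
Add to the disjoint union of the $\mathcal A_k$ new nodes $c_0,c_1,\ldots$ at which no letter holds. The successors of $c_k$ are the nodes $c_j$ and the nodes of $\mathcal A_j$, for $j\leq k$. Each $c_k$ is shallow by Lemma \ref{L:depth}(3), so we may put $\chi_k=\chi_{\tp(c_k)}$. The node $c_k$ refutes $r$, $r\to\delta_k$ and $\chi_0,\ldots,\chi_k$. Hence so does every node which refutes $\chi_k$.

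Call a node, or its type, \emph{tall} if it refutes every $\chi_k$. Tall types exist by compactness. A \emph{limit node} is a deep node satisfying $r$. A node is \emph{thin} if it is tall and has no limit node among its successors. A tall type omits every $r\to\delta_k$, so (C) gives:
\begin{equation}\label{E:canonical}
\text{in a canonical model, every tall node has a limit node as a successor.}
\end{equation}

\emph{Claim.} Over any vocabulary including $\Theta$, every tall type is included in the type of a thin root of some model.

By Zorn's lemma, the given type is included in a maximal tall type $T$. Let $\mathcal G$ be the submodel of the canonical model consisting of $T$ and all shallow types including $T$. We check that Lemma \ref{L:label} applies to $\mathcal G$. A shallow node of $\mathcal G$ keeps all its successors, and so all its witnesses. Suppose that $\sigma\to\tau\notin T$. For each $k$, since $\chi_k\notin T$, there is a type $S_k\supseteq T$ with $S_k\cap IL(\Theta)=\tp(c_k)$. If every $S_k$ contained $\sigma\to\tau$, each finite part of
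\[
(T\cup\{\sigma\to\tau\},\{\chi_k\mid k\in\omega\})
\]
would be satisfiable, and compactness would give a tall type strictly above $T$. So some $S_k$ omits $\sigma\to\tau$. This $S_k$ is shallow, and its witness also serves for $T$. Hence the root of $\mathcal G$ has type $T$. It is the only deep node of $\mathcal G$ and it refutes $r$, so it is thin. This proves the Claim.

Define $K_1$ by letting $(\M,w)\notin K_1$ iff the successors of $w$ include both a thin node and a limit node. This class is persistent and closed under bisimilarity. Put $\LL_1=\IL[K_1]$.

To see that $\LL_1\not\equiv\IL$, take a $\Theta$-model $\mathcal G$ with a thin root, of type $T$ say. This root is in $K_1$. Form the disjoint union of $\mathcal G$ and the part of the canonical model above $T$, and add a new root labelled $T$. By Lemma \ref{L:label}, the new root has type $T$. By \eqref{E:canonical}, it is not in $K_1$. So $\kappa$ has no intuitionistic equivalent.

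For compactness, we apply Lemma \ref{L:correct} to an arbitrary $\Omega\supseteq\Theta$, with
\[
Ax=\{(q\to\chi_k)\to q\mid k\in\omega\}.
\]
In a correct model, a node refuting $q$ has a thin successor. That successor satisfies $q$ and refutes every $\chi_k$. So $Ax$ holds throughout the model.

Let $T_0\supseteq Ax$ be a type, and let $\mathcal C$ be the part of the canonical $(\Omega\cup\{q\})$-model above $T_0$. Consider a node $T$ of $\mathcal C$ with $q\notin T$. Then $q\to\chi_k\notin T$ for all $k$. Since $\chi_j$ entails $\chi_k$ for $j\leq k$, (C) gives a tall type $T^+\supseteq T\cup\{q\}$. By the Claim, there is a model $\mathcal G_T$ with a thin root whose type includes $T^+$.

Form $\N$ from the disjoint union of $\mathcal C$ and all the $\mathcal G_T$ by placing every node of $\mathcal G_T$ above each node $S$ of $\mathcal C$ with $S\subseteq T$. Label each node with its type in the model it came from. By Lemma \ref{L:label}, all types are unchanged in $\N$. In particular, $\N$ realizes $T_0$. We check that $\N$ is correct.
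\begin{itemize}
\item A node of some $\mathcal G_T$ satisfies $q$. It has no limit node as a successor, so it satisfies $\kappa$.
\item A node of $\mathcal C$ containing $q$ has acquired no new successors. By \eqref{E:canonical}, it has no thin successor, so it satisfies $\kappa$.
\item A node $T$ of $\mathcal C$ omitting $q$ lies below the thin root of $\mathcal G_T$. It also lies below the node $T^+$ of $\mathcal C$ and hence, by \eqref{E:canonical}, below a limit node. So it refutes $\kappa$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}(2)]
We first check that there are uncountably many types over $\Theta$. Given an infinite $I\subseteq\omega$, place a new node $a_j$ below $\mathcal A_j$ for each $j\in I$, and a root below all the $a_j$. No letter holds at the new nodes. The root refutes every $r\to\delta_k$, whereas $a_j$ satisfies $r\to\delta_k$ iff $k>j$. Hence the root refutes
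\[
(r\to\delta_{k+1})\to\bigl(r\vee(r\to\delta_k)\bigr)
\]
iff $k\in I$, and its type determines $I$.

Define $K_2$ by letting $(\M,w)\notin K_2$ iff $w$ refutes every invalid formula of $IL(\Theta)$ and the successors of $w$ realize uncountably many types over $\Theta$. This class is persistent and closed under bisimilarity. Put $\LL_2=\IL[K_2]$.

By the disjunction property and compactness, the valid formulas of $IL(\Theta)$ form a type. It is realized at the root of the canonical model, where $\kappa$ fails. It is also realized in a countable model, where $\kappa$ holds. So $\LL_2\not\equiv\IL$.

A countable $\LL_2$-theory involves countably many letters. For countable compactness it therefore suffices to apply Lemma \ref{L:correct} to a countable $\Omega$. Take
\[
Ax=\{\sigma\to q\mid\sigma\in IL(\Theta)\text{ is invalid}\},
\]
which holds throughout every correct model. Let $T_0\supseteq Ax$ be a type. The \emph{lower nodes} of our model are the types $T\supseteq T_0$ omitting $q$, ordered by inclusion. For each type $S\supseteq T_0$ containing $q$, add a separate countable model with a root of type $S$, and place it above all lower nodes $T\subseteq S$. By Lemma \ref{L:label}, each lower node is its own type, and the other nodes keep their types. So $T_0$ is realized.

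A node satisfying $q$ has countably many successors, so it satisfies $\kappa$. Now let $T$ be a lower node. It contains no invalid formula of $IL(\Theta)$, because it includes $Ax$ and omits $q$. Let $t$ be any type over $\Theta$. For each finite part $(\Gamma_0,\Delta_0)$ of $(t,IL(\Theta)\setminus t)$, the formula $\bigwedge\Gamma_0\to\bigvee\Delta_0$ is invalid, and so it is not in $T$. By (C), there is a type $S\supseteq T$ with $S\cap IL(\Theta)=t$, and $S$ is realized at a successor of $T$. Hence $T$ refutes $\kappa$, and the model is correct.

Finally, let $\M$ be the union of a chain $\M_0\preccurlyeq_{\LL_2}\M_1\preccurlyeq_{\LL_2}\cdots$ in a vocabulary including $\Theta$; in other vocabularies $\LL_2$ is just $\IL$. By the TUP for $\IL$, each node of $\M_n$ has the same type in $\M_n$ and in $\M$. Let $w$ be such a node. If $w$ refutes $\kappa$ in $\M_n$, it clearly does so in $\M$. If $w$ refutes $\kappa$ in $\M$, its successors already realize uncountably many types over $\Theta$ in some $\M_m$ with $m\geq n$. So $w$ refutes $\kappa$ in $\M_m$, and hence in $\M_n$. It follows that the correct expansion of $\M$ is the union of the correct expansions of the $\M_n$. These form a $\preccurlyeq_{\IL}$-chain, and a second use of the TUP for $\IL$ gives $\M_n\preccurlyeq_{\LL_2}\M$.
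\end{proof}

By Theorem \ref{T:main}, neither logic satisfies Renaming. By \cite[Theorem 1]{bo}, $\LL_1$ also lacks the TUP.

\section{Conclusion}\label{S:Concl}

Under the standard conventions on abstract logics, countable compactness and invariance under asimulations characterize intuitionistic propositional logic. In the wider framework of \cite{bo}, our results combine with the theorem proved there to determine the role of the TUP. For a compact extension of $\IL$ that is invariant under asimulations, the TUP is equivalent to Renaming. Each forces the logic to be equivalent to $\IL$, and neither is automatic.

It is natural to ask whether the TUP can also be removed from the bi-intuitionistic and first-order theorems of \cite{ob,obz}, or from the modal theorem over preorders \cite{enq}. Our argument does not transfer as it stands. It relies on the finiteness statement in Lemma \ref{L:depth} and, in Proposition \ref{P:shrink}, on the fact that every formula defines a generated submodel. The same question can be asked for intermediate logics, whose frames need not be closed under zigzag products or partial filtrations.

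\begin{thebibliography}{99}

\bibitem{bo} G. Badia and G. Olkhovikov, A Lindstr\"om theorem for intuitionistic propositional logic, \emph{Notre Dame J. Formal Logic} 61 (2020), 11--30. Definitions and numbering are quoted from arXiv:1810.09744.

\bibitem{bel} F. Bellissima, Finitely generated free Heyting algebras, \emph{J. Symbolic Logic} 51 (1986), 152--165.

\bibitem{vanB} J. van Benthem, A new modal Lindstr\"om theorem, \emph{Logica Universalis} 1 (2007), 125--138.

\bibitem{bcv} J. van Benthem, B. ten Cate and J. V\"a\"an\"anen, Lindstr\"om theorems for fragments of first-order logic, \emph{Logical Methods in Computer Science} 5(3:3) (2009), 1--27.

\bibitem{cz} A. Chagrov and M. Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.

\bibitem{ebb} H.-D. Ebbinghaus, Extended logics: the general framework, in J. Barwise and S. Feferman (eds.), \emph{Model-Theoretic Logics}, Springer, 1985.

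\bibitem{enq} S. Enqvist, A general Lindstr\"om theorem for some normal modal logics, \emph{Logica Universalis} 7 (2013), 233--264.

\bibitem{kv} A. Kurz and Y. Venema, Coalgebraic Lindstr\"om theorems, in \emph{Advances in Modal Logic} 8, College Publications, 2010.

\bibitem{lin} P. Lindstr\"om, On extensions of elementary logic, \emph{Theoria} 35 (1969), 1--11.

\bibitem{marx} M. Marx, \emph{Algebraic Relativization and Arrow Logic}, PhD thesis, University of Amsterdam, 1995.

\bibitem{nish} I. Nishimura, On formulas of one variable in intuitionistic propositional calculus, \emph{J. Symbolic Logic} 25 (1960), 327--331.

\bibitem{o} G. Olkhovikov, Model-theoretic characterization of intuitionistic propositional formulas, \emph{Rev. Symbolic Logic} 6 (2013), 348--365.

\bibitem{ob} G. Olkhovikov and G. Badia, Maximality of bi-intuitionistic propositional logic, arXiv:2104.03052.

\bibitem{obz} G. Olkhovikov, G. Badia and R. Zoghifard, A Lindstr\"om theorem for intuitionistic first-order logic, arXiv:2103.17024.

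\bibitem{otto} M. Otto, Invariance and expressiveness: modal variations, arXiv:2611.26244.

\bibitem{op} M. Otto and R. Piro, A Lindstr\"om characterisation of the guarded fragment and of modal logic with a global modality, in \emph{Advances in Modal Logic} 7, College Publications, 2008.

\bibitem{rijke} M. de Rijke, A Lindstr\"om theorem for modal logic, in \emph{Modal Logic and Process Algebra}, CSLI Publications, 1995.

\bibitem{zp} R. Zoghifard and M. Pourmahdian, First-order modal logic: frame definability and Lindstr\"om theorems, arXiv:1602.00201.

\end{thebibliography}

\end{document}
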